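# Periodic extreme lattices: a counterexample and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Schürmann's paper *Perfect, strongly eutactic lattices are periodic extreme* cannot be proved at full strength, because it is false. The lattice $E_7^*$ is perfect and strongly eutactic, yet an arbitrarily small periodic displacement of its points separates all touching spheres. We give the correct statement, which is a necessary and sufficient condition on the minimal vectors, and prove each direction in about half a page. It implies that every specific lattice to which the original paper applies its theorem is periodic extreme, including the irreducible root lattices and the Leech lattice.

## 1. Introduction

### Definitions

Let $\Lambda\subset\mathbb R^d$ be a lattice, $\mu$ the least squared length of its nonzero vectors, and $S$ the set of vectors attaining it. For a symmetric matrix $Q$ write $Q[v]=v^tQv$. A subset $T\subseteq S$ is

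- *perfect* if the only symmetric $H$ with $H[v]=0$ for all $v\in T$ is $H=0$;
- *eutactic* if $I=\sum_{v\in T}c_v\,vv^t$ with all $c_v>0$;
- *strongly eutactic* if the $c_v$ can be taken equal.

The lattice has one of these properties when $S$ has it.

Let $L\subseteq\Lambda$ be a sublattice of finite index $m$. An *$L$-deformation* of $\Lambda$ is a pair $(Q,u)$, where $Q$ is positive definite and $u:\Lambda\to\mathbb R^d$ is $L$-periodic. It describes the points $x+u(x)$, $x\in\Lambda$, with distances measured by $Q$. Put $D_vu(x)=u(x+v)-u(x)$ and

$$
\lambda(Q,u)=\min_{x\in\Lambda/L,\ v\in\Lambda\setminus\{0\}}Q[v+D_vu(x)],
\qquad
\gamma(Q,u)=\frac{\lambda(Q,u)}{(\det Q)^{1/d}}. \tag{1}
$$

The packing density is a constant multiple of $\gamma^{d/2}$, and $\gamma(I,0)=\mu$. The lattice is *periodic extreme* if $(I,0)$ is a local maximum of $\gamma$, not necessarily strict, for every $L$. It is *extreme* if this holds for $L=\Lambda$.

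This is Definition 8 of [S1] in other coordinates. Let $B$ be a basis matrix of $L$, and let $x_1,\dots,x_m=0$ represent $\Lambda/L$. The corresponding periodic form of [S1] has Gram matrix $B^tQB$ and translation vectors $B^{-1}(x_i+u(x_i)-u(0))$.

The lengths of non-minimal nonzero vectors are bounded away from $\sqrt\mu$. Hence:

> **(F)** For $(Q,u)$ near $(I,0)$, the minimum in (1) can be restricted to $v\in S$.

### Previous results

Voronoi [Vo] proved that a lattice is extreme if and only if it is perfect and eutactic.

Schürmann [S1, Theorem 10] stated that perfect, strongly eutactic lattices are periodic extreme. Using the same argument, he later stated this for all extreme lattices [S2, Theorem 3.2]. I know of no other proof of either statement.

He also showed that a lattice is a *strict* local optimum for every period if and only if it is extreme and non-floating [S2, Theorem 3.4]. Connelly, Shen and Smith [CSS] proved a similar result for general periodic packings, and used the discrete Fourier transform to study rigidity for larger periods. Our counterexample does not contradict these results on strict optimality.

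### What is new

**Theorem 1.** *The lattice $E_7^*$ is perfect and strongly eutactic, but not periodic extreme. Thus [S1, Theorem 10] and [S2, Theorem 3.2] are false.*

The missing hypothesis is arithmetic. Call $T\subseteq S$ **braced** if, for every linear hyperplane $W$, the sets $T\setminus W$ and $T$ generate the same additive group.

**Theorem 2.** *A lattice is periodic extreme if and only if some subset of its minimal vectors is perfect, eutactic and braced.*

In particular, the statement of [S1] holds whenever $S$ is braced, and ordinary eutaxy then suffices. Since Theorem 2 is an equivalence, it covers every case in which that statement is true, including non-strict optima. To my knowledge both theorems are new.

**Corollary 3.** *Suppose that $S$ contains a scaled copy of an irreducible root system of type $A$, $D$ or $E$ and of full rank $d\ge2$. Then $\Lambda$ is periodic extreme. This applies to $A_d$ $(d\ge2)$, $D_d$ $(d\ge3)$, $E_6$, $E_7$, $E_8$ and the Leech lattice.*

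This restores [S1, Corollary 11]. No result of [S1], [S2] or [CSS] is used below. The proof of Theorem 2 quotes only Voronoi's theorem, and only for necessity.

Several ideas are borrowed. Summing the contact constraints over a period appears in [S1, Lemma 9], and characters are used as in [CSS]. That a motion perpendicular to a contact opens it to second order is a standard principle in the rigidity of packings [Co]. Lemma 4 extends an observation of Andreanov and Kallus [AK] on 2-periodic fluid packings.

## 2. The counterexample

Index the coordinates of $\mathbb R^7$ by the nonzero vectors $p\in\mathbb F_2^3$, the points of the Fano plane. For $f\in\mathbb F_2^3$, let $s_f\in\{0,1\}^7$ have $p$-th entry $f\cdot p \bmod 2$. Then

$$s_f+s_g\equiv s_{f+g}\pmod 2.$$

For $f\ne0$, the vector $s_f$ has four ones and three zeros. The zeros form a line of the Fano plane, and each line occurs once.

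Let $L$ be the lattice of integer vectors whose coordinates are all even or all odd. For $0\le\varepsilon\le 1/8$ put

$$
\Lambda_\varepsilon=\bigcup_{f\in\mathbb F_2^3}\bigl(L+(1+\varepsilon)s_f\bigr).
$$

The set $\Lambda_0$ is a lattice. It consists of the integer vectors that reduce modulo 2 to a word of the $[7,4,3]$ Hamming code. This is a standard model of $\sqrt2\,E_7^*$, although the proof does not need that identification.

**Proof of Theorem 1.**

*Distances.* Distinct points in the same translate of $L$ have squared distance at least 4. Points in different translates differ by

$$z+(1+\varepsilon)(s_f-s_g),\qquad z\in L,\ f\ne g.$$

Here $s_f-s_g$ has four entries $\pm1$ and three entries $0$. There are two cases.

- If $z$ is even, four entries of the difference are odd integers $\pm\,\varepsilon$. The squared length is at least $4(1-\varepsilon)^2$, which is at least $3+4\varepsilon^2$.
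- If $z$ is odd, three entries are odd integers and four are even integers $\pm\,\varepsilon$. The squared length is at least $3+4\varepsilon^2$, with equality for suitable $z$.

So the minimal squared distance of $\Lambda_\varepsilon$ is $3+4\varepsilon^2$. The number of points per unit volume does not depend on $\varepsilon$. Therefore

$$
\operatorname{density}(\Lambda_\varepsilon)=\left(1+\tfrac43\varepsilon^2\right)^{7/2}\operatorname{density}(\Lambda_0),
$$

and $\Lambda_0$ is not periodic extreme.

*Strong eutaxy.* By the case $\varepsilon=0$, the minimal vectors of $\Lambda_0$ are the 56 vectors with entries $\pm1$ on a line and $0$ elsewhere. Each point lies on three lines, so $\sum_{v\in S}vv^t=24I$.

*Perfection.* Suppose that $H[v]=0$ on $S$. Any two points lie on a line, and varying the signs on that line gives $H_{pq}=0$ for $p\neq q$. It follows that $H_{pp}+H_{qq}+H_{rr}=0$ for every line $\{p,q,r\}$. Summing over all lines gives $\operatorname{tr}H=0$. Summing over the three lines through $p$ gives $2H_{pp}+\operatorname{tr}H=0$. Hence $H=0$. ∎

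**Where the original proof fails.** The last paragraph of the proof of [S1, Theorem 10] considers the equations $v\cdot D_vu(x)=0$ for minimal vectors $v$. By counting equations, it concludes that certain differences $D_vu(x)$ vanish. But each difference is a vector, and its contact supplies only one scalar equation. In our example, the function equal to $s_f$ on $L+s_f$ satisfies all the equations, and none of the differences vanishes.

**Two translates already suffice.** Fix a point $p$, and let $M$ be the union of the cosets $L+s_f$ with $f\cdot p=0$. It has index 2 in $\Lambda_0$. The minimal vectors in $M$ have $v_p=\pm1$, and the others have $v_p=0$.

Shift $\Lambda_0\setminus M$ by $\varepsilon e_p$ and put $t=\varepsilon^2/3$. Let $Q$ be diagonal, with entry $1+2t$ at $p$ and $1-t$ elsewhere. The two kinds of contact now have squared lengths $3$ and $3+2t\varepsilon^2$, while

$$\det Q=(1+2t)(1-t)^6<1$$

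for small $\varepsilon>0$. By (F), the density increases.

This exposes a second gap. Since $M$ contains a minimal vector, [S1] settles this case by its Proposition 7. The proof of that proposition tests only straight lines in parameter space, whereas the improving path here is a parabola.

## 3. Proof of Theorem 2: sufficiency

Let $T\subseteq S$ be perfect, eutactic and braced. Fix $L$ and put $G=\Lambda/L$. For symmetric $H$ and $u:G\to\mathbb R^d$, consider the tuple

$$\xi=\bigl(H,\ (D_vu(x))_{v\in T,\,x\in G}\bigr).$$

These tuples form a finite-dimensional vector space, on which we fix a norm. Define a linear map $\xi\mapsto a$ by

$$a(v,x)=H[v]+2\,v\cdot D_vu(x)\qquad(v\in T,\ x\in G).$$

Translation by $v$ permutes $G$, so

$$\frac1{|G|}\sum_{x\in G}a(v,x)=H[v]. \tag{2}$$

**Step 1: the map $\xi\mapsto a$ is injective.** Suppose that $a=0$. By (2) and perfection, $H=0$. Expand $u=\sum_\chi\chi\,\hat u_\chi$ in the characters of $G$, with $\hat u_\chi\in\mathbb C^d$. The equations $v\cdot D_vu=0$ become

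$$(\chi(v)-1)\,(v\cdot\hat u_\chi)=0\qquad\text{for all }\chi\text{ and all }v\in T.$$

If $\hat u_\chi\neq0$, the real vectors $v$ with $v\cdot\hat u_\chi=0$ lie in a hyperplane $W$. Then $\chi=1$ on $T\setminus W$, and hence on $T$, because $T$ is braced. Consequently

$$D_vu=\sum_\chi(\chi(v)-1)\,\chi\,\hat u_\chi=0\qquad(v\in T),$$

so $\xi=0$.

**Step 2: no nearby deformation is denser.** Let $(Q,u)$ be close to $(I,0)$ with $\gamma(Q,u)\ge\mu$. Rescale $Q$ so that $\det Q=1$. This keeps $Q$ close to $I$ and leaves $\gamma$ unchanged, so now $\lambda(Q,u)\ge\mu$. Write $Q=I+H$ and $r=\|\xi\|$. The constants below depend only on $T$ and $L$.

Expanding $\det(I+H)=1$ gives $\operatorname{tr}H=O(r^2)$. Expanding $Q[v+D_vu(x)]\ge\mu$ gives

$$a(v,x)\ge-Cr^2\qquad(v\in T,\ x\in G).$$

By (2) and eutaxy,

$$\sum_{v\in T}\sum_{x\in G}\frac{c_v}{|G|}\,a(v,x)=\sum_{v\in T}c_vH[v]=\operatorname{tr}H=O(r^2).$$

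All the weights are positive, so each $a(v,x)$ is $O(r^2)$. Step 1 now yields $r\le C'r^2$, which forces $r=0$ once $r$ is small.

Thus $Q=I$ and $D_vu=0$ for all $v\in T$. The distance $\sqrt\mu$ therefore still occurs, and $\gamma(Q,u)=\mu$. ∎

## 4. Proof of Theorem 2: necessity

**Lemma 4.** *Let $\Lambda$ be periodic extreme, let $W$ be a linear hyperplane, and let $M$ be the group generated by $S\setminus W$. Then $M$ has finite index in $\Lambda$, its set of minimal vectors is $S\cap M$, and it is periodic extreme.*

*Proof.* The lattice $\Lambda$ is extreme, hence perfect by Voronoi's theorem. If $S\setminus W$ lay in a hyperplane, a product of two nonzero linear forms would vanish on $S$. So $S\setminus W$ spans $\mathbb R^d$, which proves the first two claims.

For the third, we slide the cosets of $M$ out of contact and then deform them all alike. Let $n$ be a unit normal to $W$, and let $y_1,\dots,y_k$ represent $\Lambda/M$. Fix $L\subseteq M$ of finite index. Given $\varepsilon>0$, an $L$-deformation $(Q,u)$ of $M$ defines an $L$-deformation $(Q,\tilde u)$ of $\Lambda$ by

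$$\tilde u(y_j+z)=u(z)+j\varepsilon n\qquad(z\in M).$$

Choose an open neighbourhood $\mathcal N$ of the trivial deformation of $\Lambda$ on which (F) holds and $\gamma_\Lambda\le\mu$. Fix $\varepsilon$ so small that $(Q,\tilde u)\in\mathcal N$ when $(Q,u)=(I,0)$. There are two kinds of minimal vector.

- If $v\in S\cap M$, then $D_v\tilde u(y_j+z)=D_vu(z)$. These vectors contribute the same terms to (1) for $\Lambda$ as for $M$. At $(Q,u)=(I,0)$ the terms equal $\mu$.
- If $v\in S\setminus M$, then $v\perp n$, and $v$ joins different cosets of $M$. At $(Q,u)=(I,0)$, each $D_v\tilde u(x)$ is a nonzero integer multiple of $\varepsilon n$. So these terms are at least $\mu+\varepsilon^2$.

By continuity, for all $(Q,u)$ near $(I,0)$ we have $(Q,\tilde u)\in\mathcal N$, and the minimum is attained by a term of the first kind. Using (F) for $M$ as well, we get

$$\gamma_M(Q,u)=\gamma_\Lambda(Q,\tilde u)\le\mu. \qquad∎$$

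Necessity follows by induction on $|S|$. Let $\Lambda$ be periodic extreme. By Voronoi's theorem, $S$ is perfect and eutactic. If $S$ is braced, take $T=S$.

Otherwise there is a hyperplane $W$ for which the lattice $M$ of Lemma 4 does not contain $S$. Then $M$ is periodic extreme and has fewer minimal vectors than $\Lambda$. By induction, $S\cap M$ contains the required set $T$. This completes the proof of Theorem 2. ∎

## 5. Root lattices and the Leech lattice

For $v\in T$ put $N(v)=\{w\in T: v-w\in T\}$. If $N(v)$ is nonempty, its span contains $v=w+(v-w)$.

**Lemma 5.** *If $T\ne\emptyset$ and $N(v)$ spans $\mathbb R^d$ for every $v\in T$, then $T$ is perfect and braced.*

*Proof.* Suppose that $H$ vanishes on $T$. For $w\in N(v)$ we have

$$2w^tHv=H[v]+H[w]-H[v-w]=0.$$

Hence $Hv=0$ for all $v\in T$, and so $H=0$.

Now let $W$ be a hyperplane and $v\in T\cap W$. Choose $w\in N(v)\setminus W$. Then $v=w+(v-w)$ is a sum of two elements of $T\setminus W$. ∎

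**Proof of Corollary 3.** Let $T$ be the root system. Its Weyl group acts irreducibly on $\mathbb R^d$ and preserves the eigenspaces of $\sum_{v\in T}vv^t$. So this matrix is scalar, and $T$ is eutactic.

Fix $v\in T$, and let $U$ be the span of $N(v)\cup\{v\}$. Every root not orthogonal to $v$ is $\pm v$ or lies in $\pm N(v)$. Such a root lies in $U$, so its reflection preserves $U$. The reflection in a root orthogonal to $v$ fixes $v$ and permutes $N(v)$, so it also preserves $U$. By irreducibility, $U=\mathbb R^d$.

Since $d\ge2$, the set $N(v)$ is nonempty and therefore spans $\mathbb R^d$. Lemma 5 and Theorem 2 show that $\Lambda$ is periodic extreme.

Finally, in the standard coordinates with $\mu=32$, the Leech lattice contains all vectors $\pm4e_a\pm4e_b$ with $a\ne b$ [CS, Ch. 4]. These form a scaled root system $D_{24}$. ∎

Corollary 3 also covers $\Lambda_9$ and the lattices $D_d^+$ for even $d\ge10$, which are non-strict optima. It covers every section of the Leech lattice by a coordinate subspace of dimension at least 3. These sections include the laminated lattices $\Lambda_{15},\Lambda_{16},\Lambda_{20},\Lambda_{21}$ [CS, Ch. 6].

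## Appendix: the three remaining applications

The only other lattices to which [S1] applies its theorem by name are $K_{12}$, $\Lambda_{22}$ and $\Lambda_{23}$. For each we exhibit a eutactic set $T$ satisfying the hypothesis of Lemma 5. By Theorem 2, all three are periodic extreme.

**The lattice $K_{12}$.** It is integral with $\mu=4$, and $T=S$ is a spherical 4-design [Ve], hence eutactic. Fix $v\in S$, and suppose that $\alpha\ne0$ is orthogonal to $N(v)\cup\{v\}$. Then $|w\cdot v|\le1$ for every $w\in S$ with $w\cdot\alpha\ne0$. This contradicts the design identity

$$\sum_{w\in S}(w\cdot v)^2(w\cdot\alpha)^2=\frac{\mu^2}{d+2}\sum_{w\in S}(w\cdot\alpha)^2,$$

because $\mu^2/(d+2)=8/7>1$. So $N(v)$ spans $\mathbb R^{12}$.

**The lattices $\Lambda_{23}$ and $\Lambda_{22}$.** They are the sections of the Leech lattice by $V=\{x_1=\dots=x_j\}$ for $j=2$ and $j=3$ respectively. We use three standard facts [CS, Chs. 4, 10, 11].

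- The octads form a Steiner system $S(5,8,24)$.
- The Leech vectors of shape $(\pm2^8,0^{16})$ are those supported on an octad with an even number of minus signs.
- The octads meeting a given octad in four points cut out, on its complement, exactly the planes of an affine space $\mathbb F_2^4$.

Put $J=\{1,\dots,j\}$ and $U=\operatorname{span}\{e_a:a\notin J\}$, a hyperplane in $V$. Let $T$ consist of the vectors $\pm4e_a\pm4e_b$ in $U$ and all octad vectors in $V$.

*Eutaxy.* Let $P$ be the orthogonal projection of $V$ onto $U$. By the design property of the octads, the sum of $vv^t$ over $T\cap U$ is a positive multiple of $P$. The sum over $T\setminus U$ is a positive multiple of

$$j(I-P)+\frac{8-j}{24-j}\,P.$$

A positive combination of the two sums is therefore $I$.

*Spanning, for $v=\pm4e_a\pm4e_b$.* The vectors of the same shape in $N(v)$ span $U$. An octad containing $J\cup\{a,b\}$ supplies an element of $N(v)$ outside $U$.

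*Spanning, for $v$ supported on an octad $O$.* The vectors $2(v_ae_a+v_be_b)$, for distinct $a,b\in O\setminus J$, lie in $N(v)$. Their span contains $e_a$ for every $a\in O\setminus J$.

For $k\notin O\cup J$, choose an octad $O'\ni k$ that misses $J$ and meets $O$ in four points. If $J\subset O$, take the octad through $k$ and four points of $O\setminus J$. If $J\cap O=\emptyset$, note that at most 21 of the 35 affine planes through $k$ meet $J$. The octad vectors on $O'$ that agree with $v$ on $O\cap O'$ lie in $N(v)$, and $e_k$ is in the span of their differences.

So the span of $N(v)$ contains $U$. If $J\subset O$, it also contains $v\notin U$. If $J\cap O=\emptyset$, an affine plane containing $J$ gives an octad vector in $N(v)\setminus U$. In both cases $N(v)$ spans $V$.
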